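# Exact threshold and twofold degeneracy of semifluxon pairs in interacting optical Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when semifluxon pairs form the ground state of an interacting Bose-Einstein condensate in an optical 0-π-0 Josephson junction. For any detuning, any miscible interaction and any array of 0 and π zones in a box, we prove that the Gross-Pitaevskii ground state is either unique and real, or one of exactly two time-reversed, current-carrying states. The sign of one eigenvalue decides between these cases. On resonance, with equal intrastate couplings, we find the single semifluxon in elementary functions and the critical length of the pair exactly, at all interaction strengths. This length tends to the sine-Gordon value at weak laser coupling and to a multiple of the healing length at strong coupling. We also give the threshold of the linear model in closed form and show that, off resonance, a degenerate ground state requires state-dependent collisions.

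---

Two weakly linked condensates exchange particles at a rate set by their relative phase. When the link extends along a line, this phase becomes a field that supports vortices, both in superconductors [1] and in coherently coupled atomic gases [2–4].

A sign change of the coupling pins a vortex with half the usual phase winding, a semifluxon [5,6]. In the sine-Gordon model of a 0-π-0 junction, the flat-phase state gives way to two degenerate semifluxon pairs when the π-zone is longer than $(\pi/2)\lambda_J$, where $\lambda_J$ is the Josephson length [7,8]. This doublet is a candidate for macroscopic quantum tunneling [9].

The sine-Gordon model freezes the density, whereas an atomic gas is compressible. Walser *et al.* [10] proposed an optical 0-π junction for atoms and reduced it to four modes. Grupp *et al.* [11] treated the extended 0-π-0 junction with a linear Schrödinger equation. They found a pair structure beyond a critical length, which they estimated by comparing energy scales and located for selected parameters. Their degenerate states are scattering states arriving from the left or from the right. Sign-alternating couplings have also been studied as hosts of gap solitons [12]. To our knowledge, the ground state of the extended, interacting junction has not been determined.

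In this Letter, we treat that problem within the full Gross-Pitaevskii theory. We first solve the threshold problem of Ref. [11] (result A). We then classify all interacting ground states (B), solve the resonant single junction (C), and obtain the exact critical length of the resonant 0-π-0 junction (D). Finally, we find the range of detunings that supports a pair (E).

We describe the condensate by $\psi=(\psi_e,\psi_g)^T$, with $\psi_\sigma=\sqrt{n_\sigma}\,e^{i\phi_\sigma}$, $n=(n_e,n_g)^T$ and relative phase $\phi=\phi_e-\phi_g$. In units $\hbar=2m=1$, the energy at chemical potential $\mu$ is

$$
F[\psi]=\int\Big\{|\psi'|^2+\psi^\dagger(V-\mu+U)\psi+\tfrac12\,n^TGn\Big\}dx,\qquad
U=\begin{pmatrix}\delta&\Omega_0(x)\\ \Omega_0(x)&-\delta\end{pmatrix}.\tag{1}
$$

Here $V(x)$ is a trap, $\delta$ is the detuning, and the real symmetric matrix $G$ contains the collision strengths. In the 0-π-0 junction, $\Omega_0(x)=-\Omega_0$ for $|x|<a/2$ and $\Omega_0(x)=\Omega_0>0$ elsewhere. Stationary states obey

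$$
H_\psi\psi=0,\qquad H_\psi=-\partial_x^2+V-\mu+U+\operatorname{diag}(Gn).\tag{2}
$$

The operator $H_\psi$ is real, so time reversal acts as $\psi\to\psi^*$. We always identify states that differ by a global phase.

Let us begin with the linear model on the infinite line, $G=V=0$, at $\delta>0$. Put $\Omega=\sqrt{\delta^2+\Omega_0^2}$ and $\tan\xi=\Omega_0/(\delta+\Omega)$. The upper and lower dressed states are $(\cos\xi,\sin\xi)^T$ and $(-\sin\xi,\cos\xi)^T$ in the outer zones, with $\xi\to-\xi$ in the π-zone. Consider a scattering state at energy $-\Omega+k^2$, with $\kappa^2=2\Omega-k^2>0$. Only its even part contributes at $x=0$, and this part is nonzero because it contains an incoming wave. In the π-zone it reads

$$
A\cos(kx)\,(\sin\xi,\cos\xi)^T+B\cosh(\kappa x)\,(\cos\xi,-\sin\xi)^T .
$$

Its projection on the outer upper dressed state must continue as $e^{-\kappa x}$ beyond $a/2$. Applying $\partial_x+\kappa$ there gives

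$$
A\sin2\xi\,\Big(\kappa\cos\frac{ka}2-k\sin\frac{ka}2\Big)+B\kappa\cos2\xi\;e^{\kappa a/2}=0.\tag{3}
$$

Since $\psi_e(0)=A\sin\xi+B\cos\xi$ and $\tan2\xi/\tan\xi=1+\Omega/\delta$, we obtain the following.

**(A)** *In the linear model, the excited-state density touches zero at the center exactly when*

$$
e^{\kappa a/2}=\Big(1+\frac\Omega\delta\Big)\Big(\cos\frac{ka}2-\frac k\kappa\sin\frac{ka}2\Big).\tag{4}
$$

*At the scattering threshold $k\to0$, this happens at*

$$
a_c^{\rm lin}=\sqrt{2/\Omega}\;\ln(1+\Omega/\delta).\tag{5}
$$

For $\Omega_0=1$, Eq. (5) gives $0.57$ at $\delta=3$ and $0.60$ at $\delta=2.74$, in agreement with both transition points reported in Ref. [11]. Their estimate $1/\sqrt\Omega$ works at large detuning because $\sqrt2\ln2\approx0.98$. It fails near resonance, where $a_c^{\rm lin}$ diverges.

We now include collisions and take $G$ positive definite, which is the miscibility condition. The gas occupies a box $|x|\le L$ with free ends, $\psi'(\pm L)=0$. The functions $V(x)$ and $\Omega_0(x)\not\equiv0$ may be arbitrary, real and bounded. We take $\mu$ above the lowest single-particle level, so that the ground state is not empty.

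Without Rabi coupling, uniqueness follows from convexity in the densities (see, e.g., Ref. [13]). A sign-changing coupling defeats that argument. We therefore enlarge the space of fields, following the ideas behind Seiringer's density-matrix functional [14] and low-rank semidefinite programming [15]. The enlargement turns out to leave the minimum unchanged. We use the algebraic identity

$$
F[\tilde\psi]-F[\psi]=\langle\tilde\psi,H_\psi\tilde\psi\rangle+\tfrac12\int(\tilde n-n)^TG(\tilde n-n)\,dx,\tag{6}
$$

which holds for every stationary $\psi$ and every $\tilde\psi$.

Regard $\psi$ as a real $2\times2$ matrix with columns $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$, and allow a third column. The quadratic terms of $F$ are summed over columns, and $n_\sigma$ is the squared length of row $\sigma$. The enlarged functional still satisfies Eq. (6) and is invariant under constant rotations of the columns. It has a minimizer, because it is coercive and $H^1$ embeds compactly into the continuous functions.

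All three columns of this minimizer solve the same linear equation (2). A solution with free ends is fixed by its value at $-L$, so there are at most two independent ones. A rotation thus makes the third column vanish, and the minimizer is a physical ground state $\psi$. Inserting $\epsilon\eta$ into the empty column changes $F$ by $\epsilon^2\langle\eta,H_\psi\eta\rangle+O(\epsilon^4)$. Hence $H_\psi\ge0$. By Eq. (6), the ground states are precisely the elements of $\ker H_\psi$ that have the densities $n$. Conversely, every stationary state with $H_\psi\ge0$ is a ground state.

It remains to count these states. No nonzero $\eta\in\ker H_\psi$ can have both components vanish at one point $x_*$. At an end this follows from uniqueness for the initial-value problem. At an interior point, the function equal to $\eta$ for $x<x_*$ and to zero beyond has zero expectation value. Since $H_\psi\ge0$, it solves the differential equation. It therefore vanishes identically, and so does $\eta$.

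If the kernel is one-dimensional, the ground state is unique and real. Otherwise, a real basis of the kernel forms a $2\times2$ matrix $Y(x)$ that is invertible everywhere. A ground state is then $\psi=Yc$ with $c\in\mathbb C^2$. Its densities are the diagonal entries of $YMY^T$, where $M=\operatorname{Re}(cc^\dagger)$.

Suppose that two ground states had $D=M-\tilde M\ne0$. Then $YDY^T$ is nonzero with zero diagonal, so $\det D<0$. We can thus write $D=p_1p_2^T+p_2p_1^T$ with independent real vectors $p_1,p_2$. The solutions $\eta=Yp_1$ and $\zeta=Yp_2$ are independent at every point and obey $\eta_e\zeta_e=\eta_g\zeta_g=0$. At each point, exactly one of the alternatives $\eta_g=\zeta_e=0$ and $\eta_e=\zeta_g=0$ holds. By continuity the same one holds throughout, say the first. The lower row of $H_\psi\eta=0$ now reads $\Omega_0(x)\eta_e=0$ with $\eta_e\neq0$ everywhere, which is a contradiction.

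Thus $M$ is unique. The condition $\det(cc^\dagger)=0$ then fixes $\operatorname{Im}(cc^\dagger)$ up to a sign, so $c$ is unique up to a phase and complex conjugation. Moreover, $\operatorname{Im}(\psi_e^*\psi_g)=\det Y\,\operatorname{Im}(c_1^*c_2)$ vanishes either everywhere or nowhere. This proves our first main result.

**(B)** *Either the ground state is unique and real, or there are exactly two ground states, $\psi$ and $\psi^*$. In the second case, $n_e$, $n_g$ and $\sin\phi$ have no zeros. If $\psi_r$ minimizes $F$ among real fields, the second case occurs if and only if $H_{\psi_r}$ has a negative eigenvalue.*

The statement also holds at fixed atom number. Then $\mu$ is a Lagrange multiplier, and the insertion of $\epsilon\eta$ is compensated by rescaling the other columns by $1-O(\epsilon^2)$. It also extends to a transversely uniform junction of any width with free walls, because transverse motion only adds a nonnegative term to $H_\psi$.

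The two complex states are semifluxon pairs. Indeed, Eq. (2) gives for the currents $j_\sigma=n_\sigma\phi_\sigma'$

$$
j_e'=-\Omega_0(x)\sqrt{n_en_g}\,\sin\phi,\qquad j_g=-j_e,\qquad \phi'=j_e\Big(\frac1{n_e}+\frac1{n_g}\Big).\tag{7}
$$

Since $\sin\phi$ has a fixed sign, $j_e$ is strictly monotonic in each zone and turns around at each junction. In the 0-π-0 geometry it vanishes at both ends, so it changes sign exactly once, inside the π-zone. The atoms thus circulate in two opposite loops, centered at $\pm a/2$, and time reversal inverts both.

To see what makes this degeneracy possible, we use the resonant dressed amplitudes $u=(\psi_g-\psi_e)/\sqrt2$ and $v=(\psi_g+\psi_e)/\sqrt2$. They diagonalize the Rabi term for either sign of $\Omega_0(x)$. For a real test function, the only cross term in the quadratic form of $H_\psi$ is $-2\Delta\,uv$, where

$$
\Delta(x)=\delta+\tfrac12\big[(Gn)_e-(Gn)_g\big].\tag{8}
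$$

Suppose that $\Delta$ has no zero and the kernel is two-dimensional. Since $Y$ is invertible, some kernel element has $\Delta\,uv<0$ at some point. Replacing it by $(|u|,|v|\operatorname{sgn}\Delta)$ makes the form negative, which is impossible. Hence a degenerate ground state requires a zero of $\Delta$.

In particular, for $\delta\ne0$ the lowest level of the linear model in a box is simple for every $a$. The ground state is also unique for $\delta\ne0$ and state-independent repulsion, where all entries of $G$ are equal. There $\Delta=\delta$, and the proof of $H_\psi\ge0$ is unchanged.

For explicit solutions we return to the infinite line, with $V=\delta=0$ and

$$
G_{ee}=G_{gg}=g+\gamma,\qquad G_{eg}=g-\gamma,\qquad g,\gamma>0 .
$$

The bulk density is $n_0=(\mu+\Omega_0)/g>0$. We measure lengths in units of $\lambda_J=(2\Omega_0)^{-1/2}$ and amplitudes in units of $\sqrt{n_0}$, and define

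$$
\Gamma=\frac{gn_0}{2\Omega_0}=2\beta^2,\qquad\beta>0 .
$$

Let $\chi(x)$ be one in the π-zone and zero elsewhere. After subtracting the bulk energy and rescaling, Eq. (1) becomes

$$
F=F_0[u,v]+\frac{\gamma n_0}{\Omega_0}\int(\operatorname{Re}u^*v)^2dx,
$$

$$
F_0=\int\Big\{|u'|^2+|v'|^2+\chi|u|^2+(1-\chi)|v|^2+\frac\Gamma2(\rho-1)^2\Big\}dx,\tag{9}
$$

with $\rho=|u|^2+|v|^2$. Clearly $F[u,v]\ge F_0[|u|,|v|]$, with equality for $u\ge0$ and $v=\pm iw$, $w\ge0$.

The functional $F_0$ is nonnegative and lower semicontinuous, and it bounds the local $H^1$ norms. It therefore has a minimizer with $u,w\ge0$, which solves

$$
u''=[\Gamma(\rho-1)+\chi]\,u,\qquad w''=[\Gamma(\rho-1)+1-\chi]\,w.\tag{10}
$$

Each component is either positive or identically zero. Finite energy forces $(u,w)\to(1,0)$ at infinity in a 0-zone and $(u,w)\to(0,1)$ in a π-zone.

For any positive finite-energy solution of Eq. (10) and any nonnegative finite-energy competitor, the standard factorization [16] gives

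$$
F_0[\tilde u,\tilde w]-F_0[u,w]=\int\Big\{u^2\Big[\Big(\frac{\tilde u}{u}\Big)'\Big]^2+w^2\Big[\Big(\frac{\tilde w}{w}\Big)'\Big]^2+\frac\Gamma2(\tilde\rho-\rho)^2\Big\}dx.\tag{11}
$$

The boundary terms $(u'/u)(\tilde u^2-u^2)$ and $(w'/w)(\tilde w^2-w^2)$ vanish at infinity, because a positive solution in a bounded potential has a bounded logarithmic derivative. If $w\equiv0$, the second term in Eq. (11) is replaced by $\tilde w'^2+[\Gamma(u^2-1)+1-\chi]\tilde w^2$.

A positive solution is thus the unique nonnegative minimizer of $F_0$. In that case, equality in $F\ge F_0$ requires constant phases and $\operatorname{Re}u^*v=0$. There are then exactly two ground states, $v=\pm iw$, with

$$
n_e=n_g,\qquad\phi=\pi\mp2\arctan(w/u).
$$

They are independent of $\gamma$.

First, consider a single junction, with $\chi=1$ for $x<0$. Within one zone, Eq. (10) is an integrable two-field system whose kinks obey first-order equations [17]. For $x>0$ we put $P=\tanh(x+x_0)$ with $x_0>0$ and define

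$$
u'=P(\beta+u)-\frac{u(1+\beta u)}{P},\qquad w=\frac{1+\beta u}{\beta\sinh(x+x_0)}.\tag{12}
$$

Differentiation yields $u''=Wu$ and $w''=(W+1)w$, where

$$
W=2(1+\beta u)^2/P^2-2\beta^2-4\beta u-2=\Gamma(\rho-1).
$$

Hence Eq. (10) holds for $x>0$. We continue to $x<0$ by $u(-x)=w(x)$ and $w(-x)=u(x)$, which requires $u=w$ and $u'=-w'$ at the origin. With $u(0)=q/\beta$, these two conditions become

$$
\sinh x_0=1+\frac1q,\qquad \Gamma=4q^2+\frac{2q}{1+2q}.\tag{13}
$$

The second equation has exactly one positive root, and this root gives $u(0)<1$. The right side of the equation for $u'$ is positive at $u=0$, negative at $u=1$, and equal to $\beta(1-u^2)+O(e^{-2x})$. Thus $0<u<1$, and $u\to1$ exponentially. The solution is positive and has finite energy, so it is the minimizer.

Finally, $T=P(\beta+u)/(1+\beta u)$ obeys $T'=\beta(1-T^2)$. It is therefore a shifted $\tanh\beta x$ or $\coth\beta x$, or a constant, as fixed by $T(0)$, and

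$$
u=\frac{T-\beta P}{P-\beta T}.\tag{14}
$$

At $\beta=1$ one takes the limit of this expression.

**(C)** *For all $g,\gamma>0$, the resonant 0-π junction has exactly two ground states. They are the semifluxons (12)–(14), whose phase changes by $\pm\pi$. Their total density at the junction is $4q^2n_0/\Gamma$.*

In the 0-π-0 junction, the semifluxons compete with the flat-phase state $w=0$, $u=u_a$, where $u_a>0$ minimizes $F_0[u,0]$. By Eq. (11), $u_a$ is unique and hence even. Truncation at one does not raise the energy, so $u_a\le1$. The flat state is the unique ground state if

$$
K_a=-\partial_x^2+\Gamma(u_a^2-1)+1-\chi\tag{15}
$$

is nonnegative. If $K_a$ has a negative eigenvalue, a small $w$ lowers the energy, and the ground states are the two pairs.

This change occurs exactly once. Take the minimizers for two lengths $a<a'$. Assign the pointwise combination $(\max u,\min w)$ to $a$, and $(\min u,\max w)$ to $a'$. In the sum of the two energies, neither the term $\Gamma u^2w^2$ nor the terms containing $\chi$ increase, and all other terms are unchanged. By uniqueness, $u$ is nonincreasing and $w$ is nondecreasing in $a$. The same comparison at $w=0$ gives $u_{a'}\le u_a$, so the potential of $K_a$ decreases with $a$.

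Minimality and $u_a\le1$ also give

$$
F_{0,a}[u_{a'},0]\le F_{0,a'}[u_{a'},0]\le F_{0,a'}[u_a,0]\le F_{0,a}[u_a,0]+a'-a .
$$

Equation (11) then implies $\frac\Gamma2\int(u_{a'}^2-u_a^2)^2dx\le a'-a$. The bottom of the spectrum of $K_a$ is therefore continuous in $a$. It equals one at $a=0$ and decreases strictly once it lies below the continuum $[1,\infty)$.

For large $a$, two fixed kinks at $\pm a/2$ give an upper bound on the energy that is independent of $a$. In contrast, a field with $w\le mu$ throughout the π-zone costs at least

$$
a\,\min_{\rho\ge0}\Big[\frac\Gamma2(\rho-1)^2+\frac{\rho}{1+m^2}\Big],
$$

which grows linearly with $a$ for each fixed $m\geq0$. Hence the flat state eventually loses, and $\max(w/u)\to\infty$. There is a unique critical length $a_c$, at which the lowest eigenvalue of $K_a$ is zero.

To calculate it, write $y=u_a^2$, $y_0=y(0)$ and $t=u_a(a/2)$. For $x>a/2$, the first integral is $u_a'=\beta(1-u_a^2)$. Let $y_*=\max(0,1-1/\Gamma)$. Truncation from below at $\sqrt{y_*}$ does not raise the energy, so $y\ge y_*$. In fact $y_0>y_*$, since otherwise $u_a$ would be constant in the π-zone and its slope could not match the outer one. By Eq. (10), $u_a$ is then strictly convex in the π-zone. The inner first integral and the continuity of $u_a'$ give, for $0<x<a/2$,

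$$
y'=R(y)\equiv2\sqrt{y\,(y-y_0)\,[1-\beta^2(2-y-y_0)]},\qquad t^2=y_0+\beta^2(1-y_0)^2.\tag{16}
$$

Conversely, every $y_0\in(y_*,1)$ defines a positive finite-energy solution. By Eq. (11), this solution is $u_a$ for the corresponding length.

Outside the π-zone, the decaying solution of $K_aw=0$ is $w=e^{-x}(1+\beta u_a)$, as substitution shows. Inside, $w''=\Gamma(y-1)w$ is Lamé's equation, which we solve by Hermite's method [18]. By Eq. (16), the function $Z=1+\beta^2y$ satisfies

$$
2ZZ''-Z'^2-4\Gamma(y-1)Z^2=4C^2,\qquad C=\beta\sqrt{2+\beta^2-t^2}.
$$

The even solution is therefore $w=\sqrt Z\cos\Theta$, with $\Theta(x)=\int_0^x C\,dx/Z$. Matching logarithmic derivatives at $a/2$ gives

$$
C\tan\Theta(a/2)=1+\beta^2-\frac{\Gamma(1-t^2)}{1+\beta t}.\tag{17}
$$

The right side is positive because $t^2>y_*$. A zero mode is the lowest eigenfunction exactly when it has no node, that is, when $\Theta(a/2)<\pi/2$. We arrive at our second main result.

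**(D)** *For all $g,\gamma>0$, the resonant 0-π-0 junction has a unique flat-phase ground state for $a\le a_c$ and exactly two semifluxon-pair ground states for $a>a_c$. Their phase excursion $\max|\phi-\pi|$ grows monotonically with $a$ and tends to $\pi$. The critical length is*

$$
\frac{a_c}{\lambda_J}=2\int_{y_0}^{t^2}\frac{dy}{R(y)},\tag{18}
$$

*where $y_0$ is the unique root in $(y_*,1)$ of*

$$
\int_{y_0}^{t^2}\frac{C\,dy}{(1+\beta^2y)R(y)}=\arctan\Big\{\frac1C\Big[1+\beta^2-\frac{\Gamma(1-t^2)}{1+\beta t}\Big]\Big\}.\tag{19}
$$

Both limits of these elliptic integrals are elementary. For $\Gamma\to\infty$, the bounds $y_*<y<1$ give $Z=\beta^2+O(1)$ and $C=\beta^2+O(1)$, so $a_c\to\pi/2$. Inside the π-zone, $d=y-y_*$ obeys $d''\ge\Gamma d$ and $0<d<1/\Gamma$. Hence

$$
d(x)\le\frac{\cosh(\sqrt\Gamma x)}{\Gamma\cosh(\sqrt\Gamma a/2)} .
$$

It follows that $C=\beta^2+\frac12$ up to exponentially small terms, while $Z=\beta^2+\frac12+\beta^2d$. Thus $\Theta(a/2)=a/2+O(\Gamma^{-3/2})$, and Eq. (17) gives $\tan\Theta(a/2)=1+1/\Gamma+O(\Gamma^{-3/2})$.

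For $\Gamma\to0$, we have $Z=1+O(\Gamma)$, and $C$ is of order $\sqrt\Gamma$. Equation (17) gives $\Theta(a/2)=\pi/2-C+O(\Gamma^{3/2})$, so $a_c$ is of order $\Gamma^{-1/2}$. The inequality $u_a''\ge(1-\Gamma)u_a$ then makes $y_0$ exponentially small, whence $C=\sqrt\Gamma\,[1+O(\Gamma)]$. Altogether,

$$
\frac{a_c}{\lambda_J}=\begin{cases}\dfrac\pi2+\dfrac1\Gamma+O(\Gamma^{-3/2}),&\Gamma\to\infty,\\[3mm] \dfrac{\pi}{\sqrt\Gamma}-2+O(\Gamma^{1/2}),&\Gamma\to0.\end{cases}\tag{20}
$$

The first line recovers the sine-Gordon threshold [7,8] and adds its compressibility correction. In the second line, $a_c\simeq\pi/\sqrt{gn_0}$ is set by the healing length, and the sine-Gordon value is too small by the diverging factor $2/\sqrt\Gamma$.

The exact solution assumes resonance, but the pair survives a finite detuning. Return to the box and the original units, with $V=0$ and any positive definite $G$. Assume that both entries of $\bar n=G^{-1}(\mu-\delta,\mu+\delta)^T$ are positive, so that the uncoupled gas contains both states. The Josephson length is now

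$$
\lambda_J^2=\frac{\sqrt{\bar n_e\bar n_g}}{\Omega_0(\bar n_e+\bar n_g)}.\tag{21}
$$

We let $\Omega_0\to0$ at fixed $a/\lambda_J>\pi/2$ and fixed $(L-a/2)/\lambda_J>\pi/4$.

Up to a constant, the energy density is

$$
|\psi'|^2+\tfrac12(n-\bar n)^TG(n-\bar n)+2\Omega_0(x)\operatorname{Re}\psi_e^*\psi_g .
$$

It vanishes for the trial state $(i\sqrt{\bar n_e},\sqrt{\bar n_g})^T$. Using $|2\operatorname{Re}\psi_e^*\psi_g|\le n_e+n_g$, we find that a ground state obeys

$$
\int\big(|\psi'|^2+|n-\bar n|^2\big)dx=O(\Omega_0L)=O(\sqrt{\Omega_0}).
$$

By the Sobolev inequality, $n\to\bar n$ uniformly.

Suppose that this ground state is real. Then $\psi_e\psi_g$ has a fixed sign. For the test function $\eta=f(x)\,(\bar n_g\psi_e,-\bar n_e\psi_g)^T$, integration by parts gives, up to a positive factor,

$$
\langle\eta,H_\psi\eta\rangle\propto\int\Big\{[1+o(1)]\,\lambda_J^2f'^2+[s(x)+o(1)]\,f^2\Big\}dx,\tag{22}
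$$

where $s(x)=-\operatorname{sgn}[\Omega_0(x)\psi_e\psi_g]$. Either $s=-1$ in the π-zone, and we set $z=|x|/\lambda_J$, or $s=-1$ in the outer zones, and we set $z=(L-x)/\lambda_J$. Choose $f=\cos z$ for $z\le\pi/4$ and $f=e^{\pi/4-z}/\sqrt2$ beyond.

On the half-line $z>0$, the leading integral would be $-\frac12+\frac12=0$ if $s$ switched from $-1$ to $+1$ at $z=\pi/4$. In both of our cases it switches later, and the finite box only removes positive contributions. The form (22) is thus negative for small $\Omega_0$, contrary to $H_\psi\ge0$.

For $G_{ee}=G_{gg}$, positivity of $\bar n$ means $|\delta|<\gamma(\bar n_e+\bar n_g)$. Conversely, a pair needs a zero of $\Delta=\delta+\gamma(n_e-n_g)$ and has both densities positive. Together with (B), this proves the last result.

**(E)** *If the uncoupled gas contains both states, a junction with fixed $a/\lambda_J>\pi/2$ and $(L-a/2)/\lambda_J>\pi/4$ has exactly two semifluxon-pair ground states for all sufficiently small $\Omega_0$. For $G_{ee}=G_{gg}$, a pair at any coupling and any length requires*

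$$
|\delta|<\gamma\,\max_x\,(n_e+n_g),\tag{23}
$$

*and this bound is sharp as $\Omega_0\to0$.*

In summary, the semifluxon pairs of an optical 0-π-0 junction become true, exactly twofold degenerate ground states when the atoms have state-dependent, miscible interactions. On resonance, Eqs. (18) and (19) give their critical length from the sine-Gordon regime to the strongly compressible one. Off resonance, the phase boundary is characterized exactly by the eigenvalue criterion in (B) and is confined by Eq. (23), but we have not obtained it in closed form. All results concern the mean-field theory. They identify the two macroscopic states on which a study of atomic semifluxon tunneling can be built.

---

[1] A. Barone and G. Paternò, *Physics and Applications of the Josephson Effect* (Wiley, New York, 1982).

[2] D. T. Son and M. A. Stephanov, Phys. Rev. A **65**, 063621 (2002).

[3] V. M. Kaurov and A. B. Kuklov, Phys. Rev. A **71**, 011601 (2005).

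[4] A. Recati and S. Stringari, Annu. Rev. Condens. Matter Phys. **13**, 407 (2022).

[5] L. N. Bulaevskii, V. V. Kuzii, and A. A. Sobyanin, Solid State Commun. **25**, 1053 (1978).

[6] E. Goldobin, D. Koelle, and R. Kleiner, Phys. Rev. B **66**, 100508(R) (2002).

[7] T. Kato and M. Imada, J. Phys. Soc. Jpn. **66**, 1445 (1997).

[8] A. Zenchuk and E. Goldobin, Phys. Rev. B **69**, 024515 (2004).

[9] E. Goldobin, K. Vogel, O. Crasser, R. Walser, W. P. Schleich, D. Koelle, and R. Kleiner, Phys. Rev. B **72**, 054527 (2005).

[10] R. Walser, E. Goldobin, O. Crasser, D. Koelle, R. Kleiner, and W. P. Schleich, New J. Phys. **10**, 045020 (2008).

[11] M. Grupp, W. P. Schleich, E. Goldobin, D. Koelle, R. Kleiner, and R. Walser, Phys. Rev. A **87**, 021602(R) (2013); arXiv:1211.0429.

[12] Z. Chen and B. A. Malomed, *Gap solitons in Rabi lattices*, arXiv:1703.00967.

[13] A. Michelangeli, P. T. Nam, and A. Olgiati, *Ground state energy of mixture of Bose gases*, arXiv:1803.05413.

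[14] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).

[15] S. Burer and R. D. C. Monteiro, Math. Program. **95**, 329 (2003); M. Journée, F. Bach, P.-A. Absil, and R. Sepulchre, SIAM J. Optim. **20**, 2327 (2010).

[16] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[17] H. Ito, Phys. Lett. A **112**, 119 (1985); A. Alonso Izquierdo, M. A. González León, and J. Mateos Guilarte, J. Phys. A **31**, 209 (1998).

[18] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), Chap. 23.
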